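\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rk}{rk}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\CLP}{\mathrm{CLP}}

\begin{document}

\title{The restricted Santa Claus problem: A ratio below four in quasi-polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the restricted Santa Claus problem, each of $n$ players accepts some of a collection of indivisible resources, and a resource has the same value for all players who accept it. The goal is to distribute the resources so that the smallest total value received by a player is as large as possible. Asadpour, Feige, and Saberi showed that the configuration LP for this problem has integrality gap at most $4$, and this bound has since been lowered to $53/15$. However, the best approximation ratio known for actually finding an allocation, in either polynomial or quasi-polynomial time, has remained $4+\epsilon$.

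In this paper, we give a deterministic algorithm with ratio $99/26<3.81$ and running time $n^{O(\log n)}$ times a polynomial in the input size. For each fixed $\epsilon>0$, it delivers the same guarantee to all but $\epsilon n$ players in polynomial time. When the resources have only two distinct values, the ratio improves to $3$. Earlier fast local searches need a constant amount of slack in a counting inequality, and this slack vanishes for every ratio below $4$. We organize the search so that it needs slack only at the steps that displace at least two players, where it is always present.

\medskip

\noindent {\bf Keywords.} Santa Claus problem, max-min allocation, configuration LP, local search, hypergraph matching.

\noindent \textbf{Mathematics Subject Classification.} 68W25, 90C27, 05C70
\end{abstract}

\section{Introduction}\label{intro}

All sets of players and resources below are finite. If $f$ is a real-valued function and $A$ is a subset of its domain, then $f(A)$ stands for $\sum_{a\in A}f(a)$. We abbreviate $A\cup\{a\}$ and $A\setminus\{a\}$ to $A+a$ and $A-a$. Our matroid terminology is that of Oxley~\cite{O11}; the rank and closure of a set $A$ are written $\rk(A)$ and $\cl(A)$. The notation $O^*(\cdot)$ hides a factor that is polynomial in the size of the input.

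\subsection{The restricted Santa Claus problem}

An instance of the \emph{restricted Santa Claus problem}, also called \emph{restricted max-min allocation}, consists of a set $P$ of $n\ge2$ players, a set $R$ of resources, a positive integer value $v(r)$ for each $r\in R$, and a set $R_p\subseteq R$ of acceptable resources for each $p\in P$. An \emph{allocation} gives each player $p$ a subset of $R_p$, with no resource given twice. We write $\OPT$ for the largest $T$ such that some allocation gives every player total value at least $T$. Bez\'{a}kov\'{a} and Dani~\cite{BD05} showed that approximating $\OPT$ within a factor less than $2$ is NP-hard.

The standard relaxation is the \emph{configuration LP} of Bansal and Sviridenko~\cite{BS06}. For a target $T$, a \emph{configuration} of $p$ is a set $C\subseteq R_p$ with $v(C)\ge T$. The program $\CLP(T)$ has a variable $x_{p,C}\ge0$ for each player $p$ and each configuration $C$ of $p$, subject to
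\[
\sum_{C}x_{p,C}=1\quad(p\in P),\qquad\qquad \sum_{p}\sum_{C\ni r}x_{p,C}\le1\quad(r\in R).
\]
Let $T^*$ be the largest $T$ for which $\CLP(T)$ is feasible. Then $T^*$ is an integer and $T^*\ge\OPT$.

Feige~\cite{F08} proved that $T^*/\OPT$ is bounded by a constant. Asadpour, Feige, and Saberi~\cite{AFS12} obtained the bound $4$ by adapting the alternating trees of Haxell~\cite{H95}. A finer analysis of the same local search gives $23/6$ (Jansen and Rohwedder~\cite{JR20}, and independently Cheng and Mao) and then $99/26$ (Cheng and Mao~\cite{CM22}). Using topological methods, Haxell and Szab\'{o}~\cite{HS23} reached $53/15$. These results make it possible to estimate $\OPT$ efficiently. They do not produce an allocation efficiently, since the bounds known for the running time of the local search are exponential and the topological proof is not constructive.

Pol\'{a}\v{c}ek and Svensson~\cite{PS16} modified the local search to obtain ratio $4+\epsilon$ in quasi-polynomial time. Annamalai, Kalaitzis, and Svensson~\cite{AKS17} obtained ratio $13$ in polynomial time. The following result was then proved independently by Cheng and Mao and by Davies, Rothvoss, and Zhang.

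\begin{thm}[\cite{CM22,DRZ20}]\label{thm: four}
For each fixed $\epsilon>0$, an allocation giving every player value at least $\OPT/(4+\epsilon)$ can be found in polynomial time.
\end{thm}

\subsection{Finding better allocations}

The distance between Theorem~\ref{thm: four} and the known bounds on $T^*/\OPT$ raises the problem of finding allocations with a ratio below $4$. To the best of our knowledge, no algorithm running in subexponential time was known to do so. We solve this problem in quasi-polynomial time.

\begin{thm}\label{thm: main}
There is a deterministic algorithm that, given an instance and an integer $k$ with $1\le k\le n$, runs in time $O^*\big(n^{O(\log(2n/k))}\big)$ and finds an allocation in which fewer than $k$ players receive value less than $\frac{26}{99}T^*$.
\end{thm}

Taking $k=1$ and $k=\lceil\epsilon n\rceil$ gives the following.

\begin{cor}\label{cor: main}
The restricted Santa Claus problem has a $\frac{99}{26}$-approximation algorithm with running time $O^*\big(n^{O(\log n)}\big)$. For each fixed $\epsilon\in(0,1)$, an allocation giving value at least $\frac{26}{99}\OPT$ to all but at most $\epsilon n$ players can be found in polynomial time.
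\end{cor}

Instances with two distinct values were studied by Chan, Tang, and Wu~\cite{CTW18}. They showed that $T^*\le3\OPT$ for these instances, and they gave a quasi-polynomial algorithm with ratio $3+4\epsilon$ when the two values are in proportion $\epsilon:1$. Our method removes the error term.

\begin{thm}\label{thm: two}
If $v$ takes at most two values, then an allocation giving every player value at least $T^*/3$ can be found in time $O^*\big(n^{O(\log n)}\big)$.
\end{thm}

We do not obtain a ratio below $4$ for all players in polynomial time, and we do not match the bound of Haxell and Szab\'{o}. So, two questions remain.

\begin{ques}
Does the restricted Santa Claus problem have a polynomial-time $c$-approximation algorithm for some $c<4$?
\end{ques}

\begin{ques}
Can the ratio $53/15$ be achieved in quasi-polynomial time?
\end{ques}

\subsection{Prices}

Theorems~\ref{thm: main} and~\ref{thm: two} follow from a single statement. To formulate it, we allow rational values and scale them so that our aim is to give each player value at least $1$; a player who receives this much is \emph{satisfied}. A resource is \emph{fat} if its value is at least $1$, and \emph{thin} otherwise. A \emph{bundle} is an inclusion-minimal set of thin resources with total value at least $1$.

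A \emph{$T$-pricing} is a nonnegative function $z$ on the thin resources with the following properties.
\begin{enumerate}[label=(P\arabic*)]
\item Every bundle $A$ satisfies $z(A)\le2/3$.
\item Any two intersecting bundles $A$ and $B$ satisfy $z(A\cup B)\le1$.
\item If $C$ and $Q$ are sets of thin resources with $v(C)\ge T$ and $v(C\setminus Q)<1$, then $z(C\cap Q)\ge1$.
\end{enumerate}

\begin{thm}\label{thm: general}
There is a deterministic algorithm with the following property. Given an instance that has a $T$-pricing, and an integer $k$ with $1\le k\le n$, it runs in time $O^*\big(n^{O(\log(2n/k))}\big)$ and either finds an allocation with fewer than $k$ unsatisfied players or correctly reports that $\CLP(T)$ is infeasible.
\end{thm}

The algorithm neither solves the LP nor evaluates the prices; both appear only in its analysis. Conditions (P2) and (P3) are the usual ingredients of a proof that the local search cannot get stuck. The fast algorithms cited above require, in effect, that (P2) hold with a constant smaller than $1$, because this makes the layers of the alternating tree grow geometrically. The next proposition shows that such a strengthening is impossible below $4$.

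\begin{pro}\label{pro: tight}
Let $2\le T<4$. Suppose there are at least four thin resources and all of them have value $T/4$. If $z$ satisfies \textup{(P3)}, then $z(A\cup B)\ge1$ for any two distinct intersecting bundles $A$ and $B$.
\end{pro}

\begin{proof}
The bundles are the pairs of thin resources, so $Q=A\cup B$ has three elements. Let $C$ consist of $Q$ and one more thin resource. Then $v(C)=T$ and $v(C\setminus Q)<1$, and (P3) gives $z(Q)\ge1$.
\end{proof}

The point of our algorithm is that (P2) limits us only when a requested bundle displaces exactly one player. By (P1), every further displaced player yields a surplus of $1/3$. Requests of the first kind may form long chains, but such a chain unwinds completely as soon as its last request is granted. We therefore leave these chains unrestricted and collect only the other requests into layers. The accumulated surplus then grows geometrically from layer to layer, even if the size of the tree does not. Pol\'{a}\v{c}ek and Svensson~\cite{PS16} similarly exempt fat resources from their bound on the depth; here the exemption depends on the number of displaced players, which changes during the search.

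\subsubsection*{Organization of the rest of the paper}

In Section~\ref{matroid} we encode the fat resources by a matroid and derive the one consequence of the configuration LP that we need. Section~\ref{search} describes the local search, and Section~\ref{time} bounds its running time and completes the proof of Theorem~\ref{thm: general}. In Section~\ref{prices} we supply the pricings and deduce Theorems~\ref{thm: main} and~\ref{thm: two}.

\section{Fat resources and the configuration LP}\label{matroid}

We handle the fat resources as Davies, Rothvoss, and Zhang~\cite{DRZ20} do. For $W\subseteq P$, let $\nu(W)$ be the largest number of players in $W$ that can be matched to distinct acceptable fat resources. This is the rank function of a transversal matroid on $P$. Let $M$ be the dual of that matroid. From now on, independence, rank, and closure refer to $M$. The rank of $M$ is $\rho=n-\nu(P)$, and the formula for the rank in a dual matroid gives
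\begin{equation}\label{eq: dual}
\rk(P\setminus W)=\rho-\big(|W|-\nu(W)\big)\qquad(W\subseteq P).
\end{equation}
In particular, ranks and closures can be computed by bipartite matching.

A \emph{partial solution} is an independent set $S$ together with pairwise disjoint bundles $B_q\subseteq R_q$ for $q\in S$. Its \emph{size} is $|S|$.

\begin{lem}\label{lem: finish}
From a partial solution of size $s$, one can find in polynomial time an allocation with at most $\rho-s$ unsatisfied players.
\end{lem}

\begin{proof}
Extend $S$ to a basis $S'$ of $M$. Then $P\setminus S'$ is a basis of the transversal matroid, so its members can be given distinct fat resources. Give each $q\in S$ the bundle $B_q$. Only the $\rho-s$ players of $S'\setminus S$ remain.
\end{proof}

A \emph{request} is a pair $(p,A)$, where $p\in P$ and $A\subseteq R_p$ is a bundle. The next lemma says that it is expensive to obstruct all requests of the players outside a closed set.

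\begin{lem}\label{lem: count}
Suppose $\CLP(T)$ is feasible and $z$ is a $T$-pricing. Let $I$ be an independent set, and let $Q$ be a set of thin resources that meets $A$ for every request $(p,A)$ with $p\notin\cl(I)$. Then $z(Q)\ge\rho-|I|$.
\end{lem}

\begin{proof}
Let $W=P\setminus\cl(I)$, and let $x$ be a solution of $\CLP(T)$. Let $\mathcal C$ be the set of pairs $(p,C)$ such that $p\in W$ and $C$ is a configuration of $p$ containing no fat resource. Put $\mu=\sum_{(p,C)\in\mathcal C}x_{p,C}$.

From each of the other configurations $C$ of a player $p\in W$, select one fat resource and assign it to $p$ with weight $x_{p,C}$. This yields a fractional matching of total weight $|W|-\mu$ between $W$ and the fat resources. In a bipartite graph the fractional matching number equals the matching number, so $|W|-\mu\le\nu(W)$. Since $\rk(P\setminus W)=|I|$, equation~\eqref{eq: dual} gives $\mu\ge\rho-|I|$.

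If $(p,C)\in\mathcal C$, then $C\setminus Q$ contains no bundle, which means that $v(C\setminus Q)<1$. By (P3) and the constraints on the resources,
\[
\mu\le\sum_{(p,C)\in\mathcal C}x_{p,C}\,z(C\cap Q)\le z(Q).\qedhere
\]
\end{proof}

\section{The local search}\label{search}

In this section we are given a partial solution $(S,(B_q)_{q\in S})$ with $|S|\le\rho-k$, and we look for a partial solution of size $|S|+1$. During the search the partial solution changes, but its size does not.

A player $q\in S$ is a \emph{blocker} of the request $(p,A)$ if $B_q\cap A\ne\emptyset$. The \emph{territory} of the request is the union of $A$ and the bundles of its blockers. Both notions always refer to the current partial solution.

The search maintains a \emph{stack} $X_1,\ldots,X_m$ of nonempty sets of requests, called \emph{levels}; initially $m=0$. Let $Y_i$ be the set of all blockers of requests in $X_i$. For $0\le i\le m$, define
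\[
S_i=S\setminus(Y_1\cup\cdots\cup Y_i)\qquad\text{and}\qquad F_i=\cl(S_i),
\]
and let $Q_i$ be the union of the territories of the requests in $X_1,\ldots,X_i$. Note that $F_0\supseteq F_1\supseteq\cdots\supseteq F_m$.

A level is a \emph{link} if it consists of a single request with exactly one blocker. It is a \emph{batch} if each of its requests has at least two blockers. A batch $X_i$ is \emph{saturated} if $Q_i$ meets $A$ for every request $(p,A)$ with $p\notin F_{i-1}$. We call the stack \emph{valid} if the following conditions hold.
\begin{enumerate}[label=(V\arabic*)]
\item The requests in the stack have pairwise disjoint territories.
\item If $(p,A)\in X_i$, then $p\notin F_{i-1}$.
\item Every level is a link or a batch.
\item Every batch $X_i$ with $i<m$ is saturated.
\end{enumerate}
In a valid stack no player blocks two requests, so $m\le n$.

We first describe how a request without blockers is granted.

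\medskip

\noindent\textbf{Procedure} \textsc{Grant}$(p,A)$. This procedure is called only when the stack is valid, $p\notin F_m$, $A\cap Q_m=\emptyset$, and $(p,A)$ has no blocker.
\begin{enumerate}[label=\arabic*.]
\item Let $j$ be the least index with $p\notin F_j$. If $j=0$, add $p$ to $S$ with bundle $A$ and end the search with \emph{success}.
\item Choose $q\in Y_j$ such that $S_{j-1}-q+p$ is a basis of $F_{j-1}$. Remove $q$ and its bundle from the partial solution, and insert $p$ with bundle $A$. Delete the levels above $X_j$.
\item Let $(p',A')$ be the request in $X_j$ that was blocked by $q$.
\begin{enumerate}[label=(\alph*)]
\item If it still has at least two blockers, return.
\item If it has exactly one blocker, replace $X_j$ by $\{(p',A')\}$ and return.
\item If it has no blocker, delete $X_j$ and call \textsc{Grant}$(p',A')$.
\end{enumerate}
\end{enumerate}

\begin{lem}\label{lem: grant}
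The procedure \textsc{Grant} is well defined and runs in polynomial time. If it ends with success, it produces a larger partial solution. Otherwise it produces a partial solution of the same size and a valid stack $X_1,\ldots,X_j$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item the levels $X_1,\ldots,X_{j-1}$ and their blockers are unchanged, and
\item the level $X_j$ was a batch before the call, and it has either become a link or kept its requests and lost one blocker.
\end{enumerate}
\end{lem}

\begin{proof}
Since $(p,A)$ has no blocker, $A$ is disjoint from all current bundles. In Step~1, if $j=0$, then $p\notin\cl(S)$, so $S+p$ is independent and larger than $S$.

Suppose $j\ge1$, so that $p\in F_{j-1}\setminus F_j$. We claim that the player $q$ in Step~2 exists. If $p\in S_{j-1}$, then $p\in S_{j-1}\setminus S_j=Y_j$, and we may take $q=p$. Otherwise $p\notin S$, because $S$ is independent, and $S_{j-1}+p$ contains a unique circuit. As $p\notin\cl(S_j)$, this circuit contains a member of $Y_j$, and any such member can serve as $q$.

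For each $h<j$ we have $S_{j-1}\subseteq S_h$, and hence $\cl(S_h-q+p)=\cl(S_h)$. With $h=0$ this shows that $S-q+p$ is independent. The new bundle $A$ avoids $Q_m$, so it blocks no request in the stack. By (V1), the bundle that was removed blocked only $(p',A')$. Thus Step~2 leaves $Y_h$, $F_h$, and $Q_h$ unchanged for all $h<j$, while $Y_j$ loses $q$ and no territory grows. The level $X_j$ is now the top level, so (V1), (V2), and (V4) hold.

In cases (a) and (b), the request $(p',A')$ previously had at least two blockers. So, $X_j$ was a batch, and (V3) holds on return. In case (c), $X_j$ was a link. After it is deleted the stack is valid, and we have $p'\notin F_{j-1}$ by (V2) and $A'\cap Q_{j-1}=\emptyset$ by (V1). The recursive call therefore meets the conditions of the procedure. It is made with a shorter stack, so there are at most $n+1$ calls in all, and the last call gives the conclusion.
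\end{proof}

We can now state the search. Put
\[
L=\left\lfloor 2+\log_{6/5}\frac{5n}{3k}\right\rfloor .
\]

\noindent\textbf{Procedure} \textsc{Augment}. Start with the empty stack and repeat the following three steps.
\begin{enumerate}[label=\arabic*.]
\item If $m\ge1$ and $X_m$ is a batch that is not saturated, let $i=m$. Otherwise, let $i=m+1$. Choose a request $(p,A)$ with $p\notin F_{i-1}$ and $A\cap Q_m=\emptyset$. If there is none, end with \emph{failure}.
\item If $(p,A)$ has at least two blockers, add it to $X_i$. If it has exactly one, set $X_i=\{(p,A)\}$, discarding any requests previously in $X_i$. In both cases the level $X_i$ is created when $i=m+1$. If $(p,A)$ has no blocker, call \textsc{Grant}$(p,A)$.
\item If the stack contains more than $L$ batches, end with \emph{failure}.
\end{enumerate}

Each iteration takes polynomial time. Indeed, a player $p$ has a request avoiding $Q_m$ exactly when the thin resources in $R_p\setminus Q_m$ have total value at least $1$, and such a request is then found by deleting resources one at a time.

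\begin{lem}\label{lem: valid}
The stack is valid after every execution of Step~2 of \textsc{Augment} that does not end with success.
\end{lem}

\begin{proof}
The empty stack is valid, so assume the stack is valid when the iteration begins. If $(p,A)$ has no blocker, then Lemma~\ref{lem: grant} applies, since $p\notin F_{i-1}$ and $F_{i-1}\supseteq F_m$.

Suppose instead that $(p,A)$ has blockers, and let $q$ be one of them. Since $B_q$ meets $A$, it is not contained in $Q_m$. So, $q$ blocks no request in the stack, and therefore $B_q\cap Q_m=\emptyset$. The territory of $(p,A)$ is thus disjoint from $Q_m$, which gives (V1). Conditions (V2) and (V3) hold by construction. Finally, nothing below $X_i$ changes, and a new level is placed above a batch only if that batch is saturated. This gives (V4).
\end{proof}

\section{The length of the search}\label{time}

We first show that \textsc{Augment} fails only when the LP is infeasible. For a valid stack, let $y_i=|Y_1|+\cdots+|Y_i|$. Let $e_i$ be $y_i$ minus the number of requests in $X_1,\ldots,X_i$, so that a request with $b$ blockers contributes $b-1$ to $e_i$. Then $0=e_0\le e_1\le\cdots\le e_m\le n$.

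\begin{lem}\label{lem: price}
If $z$ is a $T$-pricing and the stack is valid, then $z(Q_i)\le y_i-e_i/3$ for $0\le i\le m$.
\end{lem}

\begin{proof}
Consider a request $(p,A)$ in the stack, and let $b\ge1$ be its number of blockers. Apply (P2) to $A$ and the bundle of one blocker, and apply (P1) to the bundles of the others. The territory has price at most
\[
1+\tfrac23(b-1)=b-\tfrac13(b-1).
\]
Summing over the requests in $X_1,\ldots,X_i$ proves the lemma.
\end{proof}

\begin{lem}\label{lem: nofail}
If $\CLP(T)$ is feasible and the instance has a $T$-pricing, then \textsc{Augment} does not end with failure.
\end{lem}

\begin{proof}
Let $z$ be a $T$-pricing. Since $|S|\le\rho-k$, we have $\rho-|S_i|\ge k+y_i$ for each $i$.

Suppose the search fails in Step~1. An unsaturated top batch always provides a request, so $i=m+1$. Lemma~\ref{lem: count}, applied to $S_m$ and $Q_m$, gives $z(Q_m)\ge k+y_m$. This contradicts Lemma~\ref{lem: price}.

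For Step~3, we show that every valid stack has at most $L$ batches. Let $X_i$ be a saturated batch. Applying Lemma~\ref{lem: count} to $S_{i-1}$ and $Q_i$, and then Lemma~\ref{lem: price}, we obtain
\[
k+y_{i-1}\le z(Q_i)\le y_i-e_i/3.
\]
Hence $|Y_i|\ge k+e_i/3$. Every request in $X_i$ has at least two blockers, so we also have $|Y_i|\le2(e_i-e_{i-1})$. Together these inequalities give
\begin{equation}\label{eq: growth}
e_i\ge\tfrac65e_{i-1}+\tfrac35k.
\end{equation}
Suppose the stack has $h\ge2$ batches. By (V4) the first $h-1$ of them are saturated, so \eqref{eq: growth} implies
\[
n\ge e_m\ge\tfrac35k\left(\tfrac65\right)^{h-2}.
\]
Therefore $h\le L$.
\end{proof}

We next bound the number of iterations. This bound does not depend on the feasibility of the LP.

\begin{lem}\label{lem: steps}
The procedure \textsc{Augment} ends after at most $(n+1)^{3L+1}$ iterations.
\end{lem}

\begin{proof}
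Give each link weight $0$, and give a batch with $a$ requests and $b$ blockers in total the weight $(n-a)(n+1)+b$. Since $2\le2a\le b\le n$, the weight of a batch is a positive integer that is at most $(n+1)^2$. It decreases when a request is added to the batch, when the batch loses a blocker, and when the batch is replaced by a link.

The \emph{signature} of the stack is $(w_1,\ldots,w_m,\infty)$, where $w_i$ is the weight of $X_i$. Consider an iteration that does not end the search. If it creates a level, then the entry $\infty$ is replaced by a finite number. If it adds a request to the top batch or replaces that batch by a link, then $w_m$ decreases. If it calls \textsc{Grant}, then some $w_j$ decreases by Lemma~\ref{lem: grant}. In all three cases the earlier entries are unchanged, so the signature decreases lexicographically.

At the beginning of an iteration there are at most $n$ levels, of which at most $L$ are batches. The signature is thus determined by $m$ and by at most $L$ pairs, each giving the position and the weight of a batch. The number of such signatures is at most
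\[
(n+1)\big(1+n(n+1)^2\big)^L\le(n+1)^{3L+1}.\qedhere
\]
\end{proof}

Theorem~\ref{thm: general} now follows.

\begin{proof}[Proof of Theorem~\ref{thm: general}]
Begin with the empty partial solution, and run \textsc{Augment} repeatedly as long as the size is at most $\rho-k$. If a run fails, then $\CLP(T)$ is infeasible by Lemma~\ref{lem: nofail}. Otherwise, after at most $n$ runs, Lemma~\ref{lem: finish} yields an allocation with fewer than $k$ unsatisfied players. Since $L=O(\log(2n/k))$, Lemma~\ref{lem: steps} gives the stated running time.
\end{proof}

\section{Two pricings}\label{prices}

The pricing we use for arbitrary values is, up to scaling, the dual solution of Cheng and Mao~\cite{CM22}, which refines that of Jansen and Rohwedder~\cite{JR20}. We verify it here in the form required by Theorem~\ref{thm: general}.

\begin{pro}\label{pro: pricing}
For $0\le t<1$, let
\[
\zeta(t)=\min\left\{\frac13,\ \frac{t}{2+\min\{t,1-t\}}\right\}.
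\]
In every instance, $z(r)=\zeta(v(r))$ is a $\frac{99}{26}$-pricing.
\end{pro}

\begin{proof}
Every bundle has at least two elements, and a bundle with exactly two has price at most $2/3$. Let $A$ be a bundle with at least three elements, and let $u$ be the smallest value in $A$. By minimality, $v(A)<1+u$, and any two elements of $A$ have total value less than $1$. So, every $r\in A$ satisfies $u\le\delta(r)$, where $\delta(r)=\min\{v(r),1-v(r)\}\le1/2$. In particular, $z(r)\le v(r)/(2+u)$ for all $r\in A$. It follows that, for each $r\in A$,
\begin{align}
z(A)&\le\frac{1+u}{2+u}\le\frac{1+\delta(r)}{2+\delta(r)}\le\frac35,\label{eq: whole}\\
z(A-r)&\le\frac{1+u-v(r)}{2+u}\le\frac{1+\delta(r)-v(r)}{2+\delta(r)}\le\frac1{2+\delta(r)}.\label{eq: part}
\end{align}
The second inequality in each line holds because the fraction preceding it increases with $u$. Condition (P1) follows from \eqref{eq: whole}.

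For (P2), let $A$ and $B$ be bundles with a common element $r$. If one of them has two elements, then $z(A\cup B)\le2/3+1/3$. Otherwise, \eqref{eq: whole} for $B$ and \eqref{eq: part} for $A$ give $z(A\cup B)\le z(B)+z(A-r)\le1$.

For (P3), it suffices to show that every set $D$ of thin resources with $v(D)>73/26$ has $z(D)\ge1$. Call a thin resource \emph{heavy} if its value is at least $3/4$, and \emph{light} otherwise. A heavy resource has price $1/3$, and a light resource $r$ has price at least $\frac25v(r)$. Let $h$ be the number of heavy resources in $D$. If $h\ge3$, we are done. If $h\le1$, then
\[
z(D)\ge\frac h3+\frac25\left(\frac{73}{26}-h\right)>1.
\]

Suppose $h=2$. The light resources in $D$ have total value greater than $21/26$, and we must show that their total price is at least $1/3$. Since $\zeta$ is nondecreasing, we may replace their values by smaller numbers $t_1\ge t_2\ge\cdots\ge0$ with sum exactly $21/26$. Let $g(t)=t/(2+t)$. This function is concave with $g(0)=0$, and $\zeta\ge g$ on $[0,3/4]$.

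If $t_1\le1/2$, then $(t_1,t_2,\ldots)$ is majorized by $(1/2,4/13,0,\ldots)$. By concavity,
\[
\sum_i\zeta(t_i)\ge g(1/2)+g(4/13)=\frac15+\frac2{15}=\frac13.
\]
If $1/2<t_1<3/4$, then the subadditivity of $g$ gives $\sum_i\zeta(t_i)\ge f(t_1)$, where
\[
f(t)=\frac t{3-t}+g\left(\frac{21}{26}-t\right).
\]
We have $f(1/2)=1/3$, and on $[1/2,3/4]$,
\[
f'(t)=\frac3{(3-t)^2}-\frac2{(73/26-t)^2}\ge\frac{12}{25}-2\left(\frac{52}{107}\right)^2>0.
\]
Hence $f(t_1)\ge1/3$, which proves (P3).
\end{proof}

We now return to the original integer values and prove our two main results.

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Given a positive integer $\tau$, multiply all values by $99/(26\tau)$, and apply Theorem~\ref{thm: general} together with Proposition~\ref{pro: pricing}. In terms of the original values, we either learn that $T^*<\tau$ or obtain an allocation in which fewer than $k$ players receive less than $\frac{26}{99}\tau$. The second outcome is trivial for $\tau=0$, and the first is trivial for $\tau=v(R)+1$. By binary search we find an integer $\tau$ for which we have such an allocation and know that $T^*<\tau+1$. As $T^*$ is an integer, $\tau\ge T^*$.
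\end{proof}

For Theorem~\ref{thm: two} we also use a result of Bez\'{a}kov\'{a} and Dani~\cite{BD05}: if the resources can be divided fractionally so that every player receives value at least $T$, then an allocation giving every player value at least $T-\max_{r\in R}v(r)$ can be found in polynomial time.

\begin{proof}[Proof of Theorem~\ref{thm: two}]
By scaling and binary search as above, it is enough to either satisfy all players or show that $\CLP(3)$ is infeasible.

Suppose first that all resources are thin. Use linear programming to decide whether they can be divided fractionally so that every player receives value at least $3$. If they cannot, then $\CLP(3)$ is infeasible. If they can, then the result of Bez\'{a}kov\'{a} and Dani satisfies every player.

Now suppose that some resource is fat. By Theorem~\ref{thm: general} with $k=1$, we need only exhibit a $3$-pricing. If there are no thin resources, the empty function is one. Otherwise all thin resources have the same value $a$. Let $s=\lceil1/a\rceil\ge2$, so that the bundles are the $s$-element sets of thin resources, and give each thin resource the price $1/(2s-1)$. Condition (P1) holds since $s/(2s-1)\le2/3$. Condition (P2) holds since two intersecting bundles cover at most $2s-1$ resources. For (P3), note that $(s-1)a<1$. Thus $v(C)\ge3$ implies $|C|\ge3s-2$, while $v(C\setminus Q)<1$ implies $|C\setminus Q|\le s-1$. Therefore $|C\cap Q|\ge2s-1$, as required.
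\end{proof}

\end{document}
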